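\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\CIc{\mathcal{C}_c^\infty}
\newcommand\supp{\operatorname{supp}}
\newcommand\dv{\operatorname{div}}
\newcommand\grad{\operatorname{grad}}
\newcommand\Lie{\mathcal{L}}
\newcommand\en{\mathsf{e}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\tH{\widetilde{H}}
\newcommand{\norm}[1]{{\left\lVert{#1}\right\rVert}}
\newcommand{\ang}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Waves among moving bodies]{Boundedness, decay and scattering for waves
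among moving bodies with arbitrary trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation on spacetimes, of spatial dimension at least
three, which contain finitely many bodies moving apart. A body is any
long-range asymptotically Euclidean manifold, possibly with boundary.
Nothing is assumed about its geodesics, and the distances between the
bodies may grow like arbitrarily small powers of time. Although there is
no conserved energy, we prove that the energies of all orders stay bounded,
that the energy well inside the light cone decays at the optimal logarithmic
rate, and that every finite energy solution scatters. When the bodies have
distinct velocities we also prove a Morawetz estimate in every bounded
range of frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to establish energy bounds, decay and
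scattering for waves in the presence of several large bodies that move
apart, with no restriction on the geometry of the bodies. We also obtain a
Morawetz estimate at bounded frequencies in this setting.

For one body at rest, a good deal survives the trapping of rays. Energy is
conserved, and local energy decays logarithmically by a theorem of Burq
\cite{Burq1}. Vasy and Wunsch \cite{VW} showed that the Morawetz estimate
\cite{Mor2} holds at low frequency whatever the compact part of the geometry.
They also proved a version localized in a timelike cone, and proposed it as a
tool for spacetimes that have a different product structure near each of
several points of future timelike infinity, that is, for several bodies with
different velocities. Their local estimate takes a bound on the energy in the
cone as a hypothesis.

For several bodies such a bound is the first difficulty. Each body has its
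own Killing field, and patching these together gives only
$|E'|\lesssim E/t$, which allows polynomial growth. The error is not an
artifact: a ray can pass back and forth between two bodies forever, and each
reflection multiplies its energy by a fixed Doppler factor. Moreover, when the
bodies trap rays there is no integrated local energy estimate with which to
absorb errors. We resolve this problem here, and also allow several bodies to
share an asymptotic velocity.

Let $n\geq3$, let $\eta=-dt^2+dx^2$ on $\RR^{1+n}$, and fix $\nu\in(0,1)$ and
$t_0\geq2$. The bodies follow smooth paths $x_1(t),\dots,x_N(t)$, $t\geq t_0$,
such that
\begin{equation}\label{paths}
\begin{aligned}
x_j(t)&=v_jt+O(t^{1-\nu}), && |v_j|<1,\\
x_i(t)-x_j(t)&=a_{ij}t^{\beta_{ij}}+O(t^{\beta_{ij}-\nu}), &&
a_{ij}\neq0,\quad 0<\beta_{ij}\leq1\quad(i\neq j).
\end{aligned}
\end{equation}
Each derivative of a remainder is assumed to gain a factor $t^{-1}$.
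Hyperbolic and parabolic Kepler orbits are of this form, with
$\beta_{12}=1$ and $\beta_{12}=2/3$ respectively.

The $j$th body is a connected $n$-manifold
$X_j=K_j\cup\{y\in\RR^n:|y|>R_0\}$, where $R_0\geq1$ and the \emph{core}
$K_j$ is compact. It may have a smooth compact boundary. We form $M$ by
removing from $[t_0,\infty)\times\RR^n$ the tubes $|x-x_j(t)|\leq R_0$,
assumed disjoint, and gluing in $[t_0,\infty)\times K_j$ by means of
$y=x-x_j(t)$. Let $T_j$ be the derivative in $t$ at fixed $y$, so
$T_j=\pa_t+\dot x_j\cdot\pa_x$ outside the cores. Put $r_j=|x-x_j(t)|$ and
$\rho=\min_jr_j$. In the $j$th core we set $r_j=\rho=R_0$ and
$|x|=|x_j(t)|$. The symbol $\pa$ stands for derivatives in $(t,x)$ outside the
cores, and for derivatives in $t$ and in fixed charts of $K_j$ inside them.

Let $g$ be a smooth Lorentzian metric on $M$ for which $dt$ is timelike and
$T_j$ is timelike in the $j$th core. We assume that
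\begin{align}
&|g-\eta|\lesssim\rho^{-\nu},\quad |\pa^\gamma g|\lesssim\rho^{-1-\nu}
\quad(|\gamma|\geq1) &&\text{outside the cores},\label{flat}\\
&|\pa^\gamma\Lie_{T_j}g|\lesssim t^{-1-\nu}\quad(|\gamma|\geq0)
&&\text{where } r_j=\rho.\label{killing}
\end{align}
By \eqref{killing}, in the variables $(t,y)$ the metric converges to a
$T_j$-invariant tensor $g_j$ on $\RR\times X_j$. We call $(M,g)$ a
\emph{many-body spacetime} if each $g_j$ is Lorentzian, with $dt$ and $T_j$
timelike. We say that it has \emph{product type} if in addition
\begin{equation}\label{product}
g_j=-d\tau^2+h_j,\qquad \tau=\kappa_jt+\tau_j(y),\quad\kappa_j>0,
\end{equation}
where $h_j$ is a Riemannian metric on $X_j$ which, in the end, differs from a
constant metric by a symbol of order $-\nu$. Here $\tau$ is the time in the
rest frame of the body. Conditions \eqref{flat} and \eqref{killing} hold,
with a smaller $\nu$, for superpositions $g=\eta+\sum_jk_j(x-x_j(t))$ with
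$k_j$ symbols of order $-\nu$. Thus each body may feel the long-range tails of
the others.

We consider the problem
\begin{equation}\label{wave}
\Box_gu=0,\qquad u|_{\pa M}=0,
\end{equation}
and the energies on the level sets $\Sigma_t$ of $t$,
$$
E_m(t)=\sum_{1\leq|\gamma|\leq m+1}\int_{\Sigma_t}|\pa^\gamma u|^2,
\qquad E=E_0.
$$
Estimates are stated for smooth solutions with compactly supported data.
Those involving only $E$ extend to the completion in the norm $E(t_0)^{1/2}$,
whose elements we call finite energy solutions.

\begin{thm}\label{thm:bounded}
On any many-body spacetime, solutions of \eqref{wave} satisfy
\begin{equation}\label{bounded}
\sup_{t\geq t_0}E_m(t)\lesssim E_m(t_0),\qquad m=0,1,2,\dots.
\end{equation}
Moreover, for every $c>0$,
\begin{equation}\label{away}
\iint_{\rho\geq ct,\ |x|\leq(1-c)t}
\big(t^{-1}|\pa u|^2+t^{-3}|u|^2\big)\,dx\,dt\lesssim E(t_0).
\end{equation}
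\end{thm}

The estimate \eqref{away} holds at all frequencies but says nothing near the
bodies. There, trapping makes a frequency cutoff necessary. Fix a smooth
nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on
$[2,\infty)$.

\begin{thm}\label{thm:morawetz}
Let $(M,g)$ have product type, and suppose that $v_j\neq v_i$ for all
$i\neq j$. Let $\chi\in\CIc(\RR)$ equal $1$ near $0$ and have sufficiently
small support, let $t_1$ be sufficiently large, and regard
$u_j=\zeta(t/t_1)\chi(r_j/t)u$ as a function on $\RR_t\times X_j$. Then for
all $\psi\in\CIc(\RR)$ and $\sigma>0$,
$$
\iint_{\RR\times X_j}\Big(r_j^{-1-\sigma}|\pa\psi(D_t)u_j|^2
+r_j^{-3-\sigma}|\psi(D_t)u_j|^2\Big)\lesssim E(t_0).
$$
\end{thm}

On solutions in a product spacetime, $\psi(D_t)$ is a spectral cutoff of the
kind used in \cite{VW}. Its support may contain $0$ and need not be small.

The next two theorems involve no frequency cutoff and no condition on the
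velocities. The first extends Burq's theorem to moving bodies.

\begin{thm}\label{thm:decay}
Let $(M,g)$ have product type, and let $c>0$ and $m\geq1$. For solutions with
data supported in a fixed compact set,
\begin{equation}\label{decay}
\int_{\Sigma_t\cap\{|x|\leq(1-c)t\}}\big(|\pa u|^2+\rho^{-2}|u|^2\big)
\lesssim(\log t)^{-2m}E_m(t_0).
\end{equation}
For every finite energy solution, the left hand side tends to $0$ as
$t\to\infty$.
\end{thm}

Because of stable trapping, this rate cannot be improved even for one body at
rest; see \cite{Ralston,Burq1}.

To describe the outgoing radiation, we remove the bodies. Choose
$\xi_0\in\CIc((-1,1))$ equal to $1$ near $[0,\max|v_j|]$, and for large $t$
define a metric on $\RR^{1+n}$ by
$g_\infty=\eta+(1-\xi_0(|x|/t))(g-\eta)$. It retains only the long-range tail
of $g$.

\begin{thm}\label{thm:scattering}
Let $(M,g)$ have product type. For every finite energy solution $u$ there is a
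unique finite energy solution of $\Box_{g_\infty}u_+=0$ such that
$$
\int_{\Sigma_t\cap\{\rho>R_0\}}|\pa(u-u_+)|^2\to0,\qquad t\to\infty.
$$
If $g-\eta=O(\rho^{-1-\nu})$, the same holds with $\eta$ in place of
$g_\infty$.
\end{thm}

The results appear to be new already for two obstacles moving with different
constant velocities in Minkowski space. They cover every algebraic
translational motion, in the following sense.

\begin{cor}\label{cor:obstacles}
Let $O_1,\dots,O_N\subset\RR^n$, $n\geq3$, be smooth compact domains with
connected complements. Let $x_j(t)$ be smooth paths with $\sup|\dot x_j|<1$,
whose components are algebraic functions of $t$ for large $t$. Suppose that the
distances between the sets $O_j+x_j(t)$ are bounded below by a positive
constant. Then the Dirichlet problem for $\Box_\eta$ outside these sets
satisfies \eqref{bounded} and \eqref{decay}, and each finite energy solution
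is asymptotic in energy to a free wave.
\end{cor}

The proof of Theorem~\ref{thm:bounded} expresses the fact that receding bodies
shift waves to the red. We construct a timelike vector field
$Z=\pa_t+V\cdot\pa_x$ whose flow carries the bodies along and expands space
almost isotropically, at a rate $H/t\geq0$. The function $H$ equals $1$
between clusters of different velocities, $\beta$ inside a cluster of diameter
$t^\beta$, and $0$ near each body. Isotropic expansion decreases the
$Z$-energy. We let $H$ vary very slowly on a logarithmic scale, so that the
resulting errors, including those of order zero, are absorbed by Hardy's
inequality. This is where $n\geq3$ is needed. Since $Z=T_j$ near the $j$th
body, the geometry of its core plays no role. Commuting with $Z$ only
strengthens the favorable term.

For Theorems~\ref{thm:morawetz} and~\ref{thm:decay} we use multipliers that
expand space all the way up to the cores. The errors in the cores then have
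small coefficients, and we control them by weak spectral information about the
individual bodies. Two such facts are quoted: the absence of embedded
eigenvalues, and the exponential resolvent bound \eqref{CV}.

We now turn to earlier work. The stationary theory with arbitrary trapping was
developed by Burq \cite{Burq1,Burq2}, Cardoso--Vodev \cite{CV},
Rodnianski--Tao \cite{RT} and Moschidis \cite{Moschidis}, and sharp low
frequency bounds for $n\geq3$ are due to Bouclet--Royer \cite{BR}. Several of
these papers, like \cite{VW}, allow general conic ends, while ours are
Euclidean. Metcalfe--Sterbenz--Tataru \cite{MST} treat nontrapping metrics that
are almost stationary with respect to one vector field, and Hintz \cite{Hintz}
treats spacetimes that settle down to one stationary model. The study of moving
obstacles goes back to Cooper--Strauss \cite{CS}, who impose geometric
conditions on an obstacle moving in a bounded region. Without such conditions
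bounded motion can produce exponential growth \cite{PR}. The closest result
with several velocities is that of Chen \cite{Chen}, who proved energy, local
energy and Strichartz estimates, and scattering, for decaying \emph{potentials}
moving with constant velocities in $\RR^3$. Potentials do not deflect rays, so
neither trapping nor repeated reflection of rays occurs there.

The idea of flattening the velocity field $x/t$ near moving centers comes from
Graf's work on Schr\"odinger operators \cite{Graf1,Graf2}. Our multiplier is
Morawetz's dilation multiplier \cite{Mor1}, divided by $t$, away from the
clusters. Near a body with a velocity of its own, its spatial part is the
commutant $(r/t)^s\pa_r$ of \cite{VW}, but with $s$ slightly larger than $1$
rather than smaller. The gain under commutation is analogous to the one found
by Dafermos--Rodnianski at black hole horizons \cite{DR}. The radial multiplier
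of Section~\ref{sec:morawetz} is of the type used in \cite{MS}.

\section{An expanding vector field}\label{sec:field}

\subsection{Notation and setting}
On bounded time intervals all our estimates follow from the standard theory of
the Dirichlet problem for hyperbolic equations. We therefore take $t$ as large
as we need, depending on the parameters chosen below. We may assume that $u$ is
real, and we may decrease $\nu$. We write
$$
r=|x|,\qquad s=r/t,\qquad p=(n-1)/2,\qquad
\en[u]=|\pa u|^2+\rho^{-2}u^2.
$$
The spatial gradient is $\nabla$, and $\nabla'$ is its angular part. Our sign
convention is $\Box_\eta=-\pa_t^2+\sum\pa_i^2$. Single integrals are over
$\Sigma_t$ or the indicated part of it, with Lebesgue measure outside the cores
and a fixed smooth density in each core. Fix
$$
\max_j|v_j|<s_0<s_1<s_2<1,
$$
with $s_0$ as close to $1$ as desired, and put $\cI(t)=\int_{s<s_1}\en[u]$.

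\begin{lemma}\label{lem:hardy}
Uniformly for large $t$, compactly supported functions on $\Sigma_t$ satisfy
$\int\rho^{-2}u^2\lesssim\int|\nabla u|^2$. There is $\alpha_0>0$ such that
for all $W>0$ with $|\nabla W|\leq\alpha_0W/\rho$,
\begin{equation}\label{hardy}
\int_{s<s_1}W\rho^{-2}u^2\lesssim\int_{s<s_1}W|\nabla u|^2
+t^{-2}\int_{s_0<s<s_1}Wu^2.
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ from $\{\rho>R_0\}$ to $\RR^n$, increasing the norm of the gradient
by at most a fixed factor. This is done near each body by subtracting the mean
over the annulus $R_0<r_j<2R_0$ and using Poincar\'e's inequality there. Hardy's
inequality about each point $x_j(t)$ gives the first bound outside the cores.
Poincar\'e's inequality on the connected sets $\{r_j\leq2R_0\}\subset X_j$ gives
it inside them.

Let $\xi(s)$ be a cutoff equal to $1$ for $s\leq s_0$ and to $0$ for
$s\geq s_1$. Apply the first bound to $W^{1/2}\xi u$ and absorb the term
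containing $\nabla W$. Since $\rho\sim t$ for $s_0<s<s_1$, this proves
\eqref{hardy}.
\end{proof}

For a vector field $Z$ and a function $w$, put $\pi=\frac12\Lie_Zg$ and
\begin{equation}\label{current}
\begin{aligned}
J&=(Zu+wu)\grad u-\tfrac12g(\grad u,\grad u)Z-\tfrac12u^2\grad w,\\
B_g&=\pi(\grad u,\grad u)+\big(w-\tfrac12\dv_gZ\big)g(\grad u,\grad u)
-\tfrac12u^2\Box_gw.
\end{aligned}
\end{equation}
Then $\dv_gJ=B_g+(Zu+wu)\Box_gu$. If $Z$ is tangent to $\pa M$ and $u$ vanishes
there, then $J$ has no flux through $\pa M$. Hence, with $\mu_g=|\det g|^{1/2}$,
\begin{equation}\label{identity}
\cE(t):=-\int dt(J)\,\mu_g\quad\text{satisfies}\quad
\cE'=-\int\big(B_g+(Zu+wu)\Box_gu\big)\mu_g.
\end{equation}
For $g=\eta$ and $Z=\pa_t+V\cdot\nabla$ these densities are
\begin{align}
-dt(J)&=\tfrac12|\pa u|^2+u_t(V\cdot\nabla u+wu)-\tfrac12w_tu^2,
\label{flatflux}\\
B_\eta&=\sum_{i,k}\pa_iV_k\,\pa_iu\,\pa_ku-u_tV_t\cdot\nabla u\notag\\
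&\qquad+\big(w-\tfrac12\dv V\big)\big(|\nabla u|^2-u_t^2\big)
-\tfrac12u^2\Box_\eta w.\label{flatbulk}
\end{align}

We next sort the bodies into clusters. Let
$1=\beta_0>\beta_1>\dots>\beta_\ell>0$ list the numbers $\beta_{ij}$ together
with $1$, and set $\beta_{\ell+1}=0$. Decrease $\nu$ so that
$\nu<\beta_k-\beta_{k+1}$ for all $k$. For $0\leq k\leq\ell$, the relation
``$i=j$ or $\beta_{ij}<\beta_k$'' is an equivalence relation by the triangle
inequality. Its classes are the \emph{clusters of level $k$}. They have
diameter $O(t^{\beta_{k+1}})$ and mutual distances $\gtrsim t^{\beta_k}$.
The clusters of level $\ell$ are the single bodies.

For a cluster $A$ of level $k$, let $x_A$ be the path of its member of least
index. Let $P$ be the cluster of level $k-1$ containing $A$, with the
convention $x_P=0$ if $k=0$. Either $x_A=x_P$, or the leading terms in
\eqref{paths} cancel in the following expression, so that
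\begin{equation}\label{bA}
b_A:=\dot x_A-\dot x_P-\beta_k(x_A-x_P)/t=O(t^{\beta_k-1-\nu}).
\end{equation}

Let $\alpha,\ep>0$ be small. Fix a smooth nondecreasing function $\vartheta_0$
with $\vartheta_0(q)=q$ for $q\leq1/2$ and $\vartheta_0(q)=1$ for $q\geq1$, and
put $\vartheta(q)=\vartheta_0(q/\ep)^\alpha$ for $q>0$. Then
\begin{equation}\label{slow}
|(q\pa_q)^l\vartheta|\leq C_l\,\alpha\,\vartheta,\qquad l\geq1,
\end{equation}
with $C_l$ independent of $\alpha$ and $\ep$. For $A$ of level $k$ set
$$
q_A=t^{-\beta_k}|x-x_A|,\qquad \phi_A=1-\zeta(t^{\nu/2}q_A),\qquad
\chi_A=1-\vartheta(q_A)\zeta(t^{\nu/2}q_A).
$$
Both cutoffs are supported in the ball $U_A=\{q_A\leq\ep\}$ and equal $1$ for
$|x-x_A|\leq t^{\beta_k-\nu/2}$. For small $\ep$ and large $t$, the balls of a
given level are disjoint and lie in $\{s<s_0\}$. Also $\phi_A=\chi_A=1$ on the
balls of the subclusters of $A$ of higher level.

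Let $f$ be smooth, concave and nondecreasing, with $f(s)=s$ for $s\leq s_1$ and
$f$ constant for $s\geq s_2$. Thus $f\leq s_2<1$. Put $V_\infty=f(s)x/r$ and
$w_\infty=pf(s)/r$, and define
\begin{equation}\label{field}
\begin{aligned}
V&=V_\infty+\sum_k\sum_{A\text{ of level }k}
\Big(\phi_Ab_A-(\beta_k-\beta_{k+1})\chi_A\frac{x-x_A}{t}\Big),\\
H&=1-\sum_k\sum_{A\text{ of level }k}(\beta_k-\beta_{k+1})\chi_A,\\
w&=w_\infty-p(1-H)/t,\qquad Z=\pa_t+V\cdot\nabla.
\end{aligned}
\end{equation}
Consider the part of $U_A$ outside the balls of higher level. By induction on
$k$ and \eqref{bA}, we have there, with $z=x-x_A$,
\begin{equation}\label{shell}
\begin{gathered}
V=\dot x_A+Hz/t-(1-\phi_A)b_A,\qquad w=pH/t,\\
H=\beta_{k+1}+(\beta_k-\beta_{k+1})(1-\chi_A).
\end{gathered}
\end{equation}
In particular $0\leq H\leq1$. For $r_j\leq t^{\nu/2}$ we have $Z=T_j$ and
$H=w=0$, and we extend $Z$, $H$, $w$ to the cores by these formulas. The field
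$Z$ is tangent to $\pa M$. It is uniformly timelike for $g$: where
$r_j\leq t^{\nu/2}$ we have $g=g_j+O(t^{-\nu})$, and elsewhere $g$ is close to
$\eta$ while $|V|$ stays away from $1$. We call $(Z,w)$ the
\emph{first multiplier}.

The \emph{second multiplier}, used only in Section~\ref{sec:decay} and only for
functions supported in $r\leq2t$, is defined by \eqref{field} with two changes.
We take $f(s)=s$ for all $s$, and at level $\ell$ we take
$\chi_{\{j\}}=1-\zeta(r_j/R_0)$. Then \eqref{shell} still holds, and $Z=T_j$,
$w=0$ in the $j$th core. But now $H\geq\beta_\ell>0$ for $\rho\geq2R_0$.

\subsection{Estimates}
The lemmas of this subsection apply to both multipliers. Set
$$
\delta=\alpha\nu^2/4,\qquad \tH=H+t^{-\delta},\qquad U=\textstyle\bigcup_AU_A.
$$

\begin{lemma}\label{lem:outer}
Outside $U$, in the region where $f(s)=s$,
\begin{equation}\label{dilation}
B_\eta=t^{-1}\big(\tfrac12|\pa u|^2+su_tu_r\big)+pt^{-3}u^2.
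\end{equation}
For the first multiplier, $B_\eta\geq0$ everywhere outside $U$.
\end{lemma}

\begin{proof}
Substituting $V_\infty$ and $w_\infty$ in \eqref{flatbulk} gives
\begin{multline*}
B_\eta=\frac{f'}{2t}\big(u_t^2+u_r^2+2su_tu_r\big)
+\Big(\frac fr-\frac{f'}{2t}\Big)|\nabla'u|^2\\
+\frac p2\Big(\frac{(s^2-1)f''+2sf'}{rt^2}+(n-3)\frac{f-sf'}{r^3}\Big)u^2.
\end{multline*}
This is \eqref{dilation} if $f(s)=s$. For the first multiplier, $f'\geq0$,
$f''\leq0$, $f\geq sf'$, and $f'$ is supported in $s<1$. So each of the three
terms is nonnegative.
\end{proof}

\begin{lemma}\label{lem:inner}
There are $c,C>0$, independent of $\alpha$ and $\ep$, such that for small
$\alpha,\ep$ and large $t$,
\begin{equation}\label{inner}
tB_\eta\geq(c\tH-t^{-\delta})|\pa u|^2-C(\alpha+\ep)\tH\rho^{-2}u^2,
\qquad|\nabla\tH|\leq C\alpha\tH/\rho
\end{equation}
in $U\cap\{\rho>2R_0\}$.
\end{lemma}

\begin{proof}
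We use \eqref{shell}, where $\rho\leq|z|\leq\ep t$. Implied constants in this
proof are independent of $\alpha$ and $\ep$. Let
$D=\pa_t+\dot x_A\cdot\nabla$ be the time derivative at fixed $z$. We claim that
\begin{equation}\label{Hbounds}
|D^l\nabla^\gamma H|\lesssim\alpha\tH\,t^{-l}|z|^{-|\gamma|},
\qquad1\leq l+|\gamma|\leq2.
\end{equation}
Terms in which only $\vartheta$ is differentiated are covered by \eqref{slow}.
Where a derivative of $\zeta(t^{\nu/2}q_A)$ is nonzero, we have
$\vartheta\leq(2t^{-\nu/2}/\ep)^\alpha\leq\alpha t^{-\delta}$ for large $t$.
This proves \eqref{Hbounds}.

Both $\ddot x_A$ and, by \eqref{bA}, the first derivatives of $(1-\phi_A)b_A$
are $O(t^{-1-\nu/2})$, hence at most $\alpha\tH/t$ for large $t$. Therefore,
modulo $O((\alpha+\ep)\tH/t)$,
$$
\nabla V\equiv\frac Ht\operatorname{Id},\qquad DV\equiv0,\qquad
V_t\equiv-\frac Ht\dot x_A,\qquad w-\tfrac12\dv V\equiv-\frac H{2t}.
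$$
Also \eqref{Hbounds} and $t^{-1}\leq\ep/\rho$ give
$\Box_\eta w=O((\alpha+\ep)\tH t^{-1}\rho^{-2})$. Thus \eqref{flatbulk} becomes
$$
tB_\eta=\tfrac12H\big(|\pa u|^2+2u_t\,\dot x_A\cdot\nabla u\big)
+O\big((\alpha+\ep)\tH\big)\en[u].
$$
Since $|\dot x_A|\leq s_0<1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:metric}
Outside the cores,
\begin{equation}\label{metric}
\mu_gB_g=B_\eta+O\big(t^{-1}\rho^{-\nu}+t^{-1-\nu}\big)\en[u].
\end{equation}
In the region around the $j$th body where $Z=T_j$ and $w=0$, we have
$B_g=O(t^{-1-\nu})|\pa u|^2$.
\end{lemma}

\begin{proof}
The last statement is \eqref{killing}. By \eqref{field}, \eqref{shell} and
\eqref{Hbounds},
\begin{equation}\label{crude}
|\pa V|\lesssim t^{-1},\qquad
|\pa^\gamma w|\lesssim(t+r)^{-1}\rho^{-|\gamma|}\quad(|\gamma|\leq2).
\end{equation}
If $r_j=\rho$, integration along the segment to $x_j$ gives
$|Z-T_j|\lesssim\rho/t$. Also $\Lie_{T_j}\eta=O(|\ddot x_j|)$. Hence by
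\eqref{flat} and \eqref{killing},
\begin{equation}\label{lie}
\Lie_Z(g-\eta)=\Lie_{T_j}(g-\eta)+\Lie_{Z-T_j}(g-\eta)
=O\big(t^{-1-\nu}+t^{-1}\rho^{-\nu}\big).
\end{equation}
The other differences between $\mu_gB_g$ and $B_\eta$ are bounded directly by
\eqref{flat} and \eqref{crude}.
\end{proof}

\begin{lemma}\label{lem:flux}
If $\ep$ is small and $R$ is large, then for large $t$,
\begin{align}
\cE&=\int_{s>s_1}\big(\tfrac12|\pa u|^2+fu_tu_r\big)
+\int_{\rho>R}\Big(w_\infty uu_t+\frac{pf'}{2t^2}u^2\Big)
+O(\cI+t^{-\nu}E),\label{fluxa}\\
\cE&\geq c\,\cI+\frac12\int_{s>s_1}(1-f)|\pa u|^2
+\frac p{4t^2}\int_{\rho>R}f'u^2-Ct^{-\nu}E.\label{fluxb}
\end{align}
\end{lemma}

\begin{proof}
In $\{\rho<R\}$, both $Z$ and $dt$ are uniformly timelike. The density of $\cE$
there is comparable to $|\pa u|^2$, with constants independent of $R$, up to an
error $O(R/t)\en[u]$.

In $\{\rho>R\}$, replacing $g$ by $\eta$ changes the density by
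$O(\rho^{-\nu})\en[u]$. Replacing $(V,w)$ by $(V_\infty,w_\infty)$ in
\eqref{flatflux} changes it by $O(\ep)\en[u]$, and only in $U$. So this region
contributes
\begin{equation}\label{fluxc}
\int_{\rho>R}\Big(\tfrac12|\pa u|^2+fu_t\big(u_r+\tfrac pru\big)
+\frac{pf'}{2t^2}u^2\Big)+O\big((\ep+R^{-\nu})\cI+t^{-\nu}E\big).
\end{equation}
This proves \eqref{fluxa}. Next, an integration by parts gives
$$
\int_{\rho>R}f\big(u_r+\tfrac pru\big)^2
=\int_{\rho>R}\Big(fu_r^2-p\Big((n-2-p)\frac f{r^2}+\frac{f'}{rt}\Big)u^2\Big)
+O_R(E/t).
$$
The last term comes from the spheres $\rho=R$, on which $f/r=1/t$. Since
$n-2-p=(n-3)/2\geq0$, the integral in \eqref{fluxc} is at least
$$
\frac12\int_{\rho>R}\big((1-f)|\pa u|^2+pf't^{-2}u^2\big)-O_R(E/t).
$$
By \eqref{hardy} with $W=1$, the derivative terms in $\{s<s_1\}$, together with
half of the $u^2$ term, dominate a fixed multiple of $\cI$. This absorbs the
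error $(\ep+R^{-\nu})\cI$ and proves \eqref{fluxb}.
\end{proof}

\section{Global energy estimates}\label{sec:energy}

In this section we prove Theorem~\ref{thm:bounded}, using the first multiplier.
By \eqref{crude}, Lemma~\ref{lem:hardy} and \eqref{fluxb}, we have $\cE\sim E$
for large $t$.

We use \eqref{metric} where $\rho\geq t^{\nu/2}$, and the last statement of
Lemma~\ref{lem:metric} elsewhere. All errors due to the metric are then
$O(t^{-1-\delta})\en[u]$. Lemmas~\ref{lem:outer} and~\ref{lem:inner} give
$$
t\int B_g\mu_g\geq c\int_{s<s_1}\tH|\pa u|^2+\frac p{t^2}\int_{s_0<s<s_1}u^2
-C(\alpha+\ep)\int_U\tH\rho^{-2}u^2-C't^{-\delta}E,
$$
with $c$ and $C$ independent of $\alpha$ and $\ep$. By \eqref{inner} we may
apply \eqref{hardy} with $W=\tH$. We fix $\alpha$ and $\ep$ so small that the
third term is absorbed. Then \eqref{identity} shows that every smooth $u$ with
compact spatial support that vanishes on $\pa M$ satisfies
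\begin{equation}\label{main}
\cE'+\frac ct\int_{s<s_1}\tH\en[u]\leq Ct^{-1-\delta}\cE
+C\int|\Box_gu|\,\en[u]^{1/2}.
\end{equation}
Gronwall's inequality gives \eqref{bounded} for $m=0$. It also gives
\eqref{away}, because $H$ is bounded below wherever $\rho/t$ is, and $s_1$ may be
taken close to $1$.

For later use, let $q$ be the quadratic form in $\pa u$ obtained by dropping the
$u^2$ term from $B_g$. Setting $u=0$ at a point in the three lemmas just used, we
obtain the pointwise bound
\begin{equation}\label{q}
q(\pa u)\geq-Ct^{-1-\delta}|\pa u|^2.
\end{equation}

Now let $u$ solve \eqref{wave}, let $m\geq1$, and put $u_m=Z^mu$. These functions
vanish on $\pa M$. We first note that
\begin{equation}\label{elliptic}
E_m\sim\sum_{l=0}^m\int|\pa u_l|^2.
\end{equation}
Indeed, in the frame $Z,\pa_1,\dots,\pa_n$, the equation expresses
$G^{ik}\pa_i\pa_ku$ as a linear combination of $\pa Zu$ and $\pa u$. All
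coefficients have bounded derivatives, and $G$ is uniformly positive definite
because $Z$ is uniformly timelike. For $v$ vanishing on $\pa\Sigma_t$, local
elliptic estimates give
\begin{equation}\label{ell2}
\norm{\nabla v}_{H^{l+1}}\lesssim\norm{G^{ik}\pa_i\pa_kv}_{H^l}
+\norm{\nabla v}_{L^2};
\end{equation}
one subtracts the mean of $v$ on unit balls away from the boundary. Apply powers
of $Z$ to the equation. Then \eqref{elliptic} follows by induction on $m$ and on
the number of spatial derivatives.

By \eqref{field} and \eqref{shell}, all derivatives of $V$ of order at least two,
and all derivatives of $w$ of order at least one, are $O(t^{-1-\nu/2})$. Define
$$
\pi_0=\tfrac12\prod_j\zeta(2t^{-\nu/2}r_j)\,\Lie_Z\eta,
$$
which is supported away from the cores. Then $\pi_0=O(t^{-1})$, and its
derivatives are $O(t^{-1-\delta})$. The bound \eqref{lie} holds with any number
of derivatives. Together with \eqref{killing} it shows that $\pi-\pi_0$ is
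$O(t^{-1-\delta})$ with all derivatives.

The commutator $[\Box_g,Z]$ is twice the contraction of $\pi$ with the Hessian,
plus a vector field whose coefficients are first covariant derivatives of $\pi$.
Commuting $m$ times, we get
\begin{equation}\label{commuted}
\Box_gu_m=2m\,\pi_0^{ab}\pa_a\pa_bu_{m-1}+O(t^{-1-\delta})S,\qquad
S=\sum_{1\leq|\gamma|\leq m+1}|\pa^\gamma u|,
\end{equation}
where $a,b$ are spacetime indices. Move $\pa_a$ onto $Zu_m$ and then move $Z$
back. This gives
\begin{equation}\label{parts}
\pi_0^{ab}\pa_a\pa_bu_{m-1}\,Zu_m
=\pi_0^{ab}\pa_au_m\pa_bu_m+\dv_gY+O(t^{-1-\delta})S^2,
\end{equation}
where
$$
Y^a=\pi_0^{ab}\pa_bu_{m-1}\,Zu_m-Z^a\pi_0^{bd}\pa_bu_{m-1}\pa_du_m
=O(t^{-1})S^2.
$$

Let $w_m=(2m+1)w-m\dv V$. This vanishes near the cores, and
$w_m-\frac12\dv V=(2m+1)(w-\frac12\dv V)$. Let $J_m$ be the current
\eqref{current} formed with $u_m$, $Z$ and $w_m$. Since $m\geq1$ we have
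$|u_m|\lesssim S$. Thus $u_m^2\Box_gw_m$ and $w_mu_m\Box_gu_m$ are both
$O(t^{-1-\delta})S^2$. By \eqref{commuted}, \eqref{parts} and \eqref{q},
$$
\dv_g(J_m-2mY)=(2m+1)\,q(\pa u_m)+O(t^{-1-\delta})S^2\geq-Ct^{-1-\delta}S^2.
$$
Hence the flux $\cE_m$ of $J_m-2mY$, defined as in \eqref{identity}, satisfies
$\cE_m'\leq Ct^{-1-\delta}E_m$. Up to an error $O(E_m/t)$, it is comparable to
$\int|\pa u_m|^2$. By \eqref{elliptic}, $\cE+\cE_1+\dots+\cE_m\sim E_m$ for large
$t$. Gronwall's inequality now completes the proof of
Theorem~\ref{thm:bounded}.\qed

\section{A Morawetz estimate at bounded frequency}\label{sec:morawetz}

Here we prove Theorem~\ref{thm:morawetz}. Let $\Delta_j\geq0$ be the Dirichlet
Laplacian of $(X_j,h_j)$. We use the classical fact that $\Delta_j$ has no
positive eigenvalues: an $L^2$ eigenfunction vanishes near infinity
\cite{KT,IS}, and hence everywhere by unique continuation. In this section $r$
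denotes the Euclidean radius for the constant metric to which $h_j$ is
asymptotic, extended to a positive smooth function on $X_j$. Thus $r\sim r_j$,
and we write $\en[v]=|\pa v|^2+r^{-2}v^2$. Norms without a subscript are those
of $L^2(\RR\times X_j)$.

\begin{lemma}\label{lem:soft}
For all $R,\lambda,\theta>0$ there is $C_\theta$ with the following property. If
$v\in H^2(\RR\times X_j)$ vanishes on the boundary and has time frequencies in
$[-\lambda,\lambda]$, then
$$
\iint_{r<R}\en[v]\leq\theta\norm{\pa v}^2+C_\theta\norm{\Box_{g_j}v}^2.
$$
\end{lemma}

\begin{proof}
Take the Fourier transform in the variable $\tau$ of \eqref{product}. It suffices
to prove, for every $\theta>0$ and uniformly for $\omega$ in a bounded interval,
that
$$
\norm{v}_{H^1(r<R)}^2\leq\theta\big(\norm{\nabla v}_{L^2}^2
+\omega^2\norm{v}_{L^2}^2\big)+C\norm{(\Delta_j-\omega^2)v}_{L^2}^2
$$
for $v$ in the domain of $\Delta_j$. If this fails, there are
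$\omega_k\to\omega$ and $v_k$ with $\norm{v_k}_{H^1(r<R)}=1$, with $\nabla v_k$
and $\omega_kv_k$ bounded in $L^2$, and with $(\Delta_j-\omega_k^2)v_k\to0$. By
Hardy's inequality and ellipticity, $v_k$ is bounded in $H^2_{\mathrm{loc}}$. A
subsequence converges in $H^1_{\mathrm{loc}}$ to some $v\neq0$ satisfying the
boundary condition, with $\Delta_jv=\omega^2v$ and
$\nabla v,\ v/r,\ \omega v\in L^2$.

If $\omega\neq0$, then $v$ is an eigenfunction, which is impossible. If
$\omega=0$, pair the equation with $(1-\zeta(r/L))v$ and let $L\to\infty$. This
gives $\nabla v=0$, and then $v=0$ because $v/r\in L^2$.
\end{proof}

We begin the proof of the theorem with some reductions. The operator $\psi(D_t)$
commutes with $\pa$ and with the weights. So we may assume that $\psi$ is real
and even, by replacing it with such a function equal to $1$ on its support. We
may assume $\sigma<\nu$. We may also enlarge $t_1$, since this changes $u_j$ by a
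function whose norm in $H^1(\RR\times X_j)$ is $O(E(t_0)^{1/2})$. Normalize
$E(t_0)=1$. To make all integrals finite, we work with
$$
\tilde u=(1-\zeta(t/T))u_j,\qquad v=\psi(D_t)\tilde u,
$$
and prove bounds independent of $T\gg t_1$. Fatou's lemma then gives the theorem.

Let $\chi_1$ be a cutoff of small support, equal to $1$ near $\supp\chi$, and put
$$
\tilde g=g_j+\zeta(2t/t_1)\chi_1(r_j/t)(g-g_j)\quad\text{on }\RR\times X_j.
$$
Since $v_j$ differs from the other velocities, $r_j=\rho$ on the support of this
cutoff. By \eqref{killing},
\begin{equation}\label{gtilde}
|\pa^\gamma(\tilde g-g_j)|\lesssim t_1^{-\nu},\qquad
|\pa^\gamma\pa_t\tilde g|\lesssim\ang t^{-1-\nu}.
\end{equation}
By \eqref{flat}, $\tilde g$ differs by $O(r^{-\nu})$ from the constant metric
$\eta_j=-dt^2+|dy+v_jdt|^2$, and $\pa\tilde g=O(r^{-1-\nu})$. These bounds are
uniform in $t_1$.

\begin{lemma}\label{lem:source}
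We have $\norm{\Box_{\tilde g}v}\lesssim1$ and
$\iint|\Box_{\tilde g}v|\,\en[v]^{1/2}\lesssim1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bounded} and Lemma~\ref{lem:hardy}, $\int\en[\tilde u]$ and
$\int\en[v]$ are bounded uniformly in $t$. Thus a term bounded in
$L^1_tL^2\cap L^\infty_tL^2$ satisfies both estimates.

Write $\Box_{\tilde g}\tilde u=F'+F''$, where $F'$ collects the terms in which
$\chi(r_j/t)$ is differentiated. Both terms are $O(t^{-1})\en[u]^{1/2}$. The term
$F''$ is supported where $t\sim t_1$ or $t\sim T$. So it is bounded in
$L^1_tL^2\cap L^\infty_tL^2$, and so is $\psi(D_t)F''$. The term $F'$ is
supported in $\{t\geq t_1,\ r\geq c_0t\}$ for some $c_0>0$, and
$\norm{t^{1/2}F'}\lesssim1$ by \eqref{away}.

Let $\Omega=\{t\geq t_1,\ r\geq c_0t/2\}$. The kernel $k(t-t')$ of $\psi(D_t)$ is
a Schwartz function. Hence $\norm{\ang t^{1/2}\psi(D_t)F'}\lesssim1$, and the
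restriction of $\psi(D_t)F'$ to the complement of $\Omega$ is bounded in
$L^1_tL^2$. Moreover $\iint_\Omega t^{-1}\en[v]\lesssim1$. To see this, use
\eqref{away} for the part of the convolution with $|t-t'|\leq t/2$, and the decay
of $k$ for the rest. So $\psi(D_t)F'$ satisfies both estimates.

It remains to treat $[\Box_{\tilde g},\psi(D_t)]\tilde u$. We claim that for
$1\leq|\gamma|\leq2$,
\begin{equation}\label{trade}
\pa^\gamma\tilde u=\pa_tF_1+F_0,\qquad F_0,F_1\text{ bounded in }L^\infty_tL^2.
\end{equation}
Only two spatial derivatives need discussion. The spatial block $G(t)$ of
$\tilde g^{-1}$ is uniformly positive definite. Let
$\Lambda(t)=-\dv_{h_j}G(t)\nabla$, with Dirichlet conditions, and let
$\mathcal R=(1+\Lambda)^{-1}$. The equation for $\tilde u$ shows that
$\Lambda\tilde u=\pa_tG_1+G_0$, with $G_0$ and $G_1$ bounded in $L^\infty_tL^2$.
Therefore
$$
\tilde u=\mathcal R\tilde u+\pa_t(\mathcal RG_1)-(\pa_t\mathcal R)G_1
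+\mathcal RG_0.
$$
The operators $\mathcal R$ and $\pa_t\mathcal R$ are uniformly bounded from $L^2$
to $H^2$. By \eqref{ell2} and the spectral theorem,
$\norm{\nabla^2\mathcal R\tilde u}_{L^2(X_j)}\lesssim
\norm{\Lambda^{1/2}\tilde u}_{L^2(X_j)}\lesssim1$. This proves \eqref{trade}.

If $a$ is a coefficient of $\Box_{\tilde g}$, then $[a,\psi(D_t)]$ has kernel
$(a(t,y)-a(t',y))k(t-t')$. By \eqref{gtilde}, this kernel and its derivative in
$t'$ are $O(\ang t^{-1-\nu}\ang{t-t'}^{-2})$. So by \eqref{trade}, the norm of
$[\Box_{\tilde g},\psi(D_t)]\tilde u$ in $L^2(X_j)$ is $O(\ang t^{-1-\nu})$.
\end{proof}

For large $L$ put
$$
f_L(r)=1-(1+r/L)^{-\sigma},\qquad \cM=\iint f_L'(r)\en[v]<\infty.
$$
We use \eqref{current} for the metric $\tilde g$, with the vector field
$f_L\pa_r$ and the function $pf_L/r$. Here $\pa_r$ is taken in the rest frame of
$\eta_j$, whose time variable we call $\tau_0$. Both are multiplied by a fixed
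cutoff that vanishes near the core. For $\eta_j$, in the region where this cutoff
is $1$, the bulk term is
$$
\frac{f_L'}2\big(v_{\tau_0}^2+v_r^2\big)
+\Big(\frac{f_L}r-\frac{f_L'}2\Big)|\nabla'v|^2
+\frac p2\Big(-\frac{f_L''}r+(n-3)\frac{f_L-rf_L'}{r^3}\Big)v^2.
$$
This is at least $cf_L'\big(|\pa v|^2+(r+L)^{-2}v^2\big)$. Hardy's inequality for
$(1-\zeta(r/L))v$ allows us, after integration, to replace $(r+L)^{-2}$ by
$r^{-2}$, provided we add $L^{-1}$ times the integral of $\en[v]$ over a fixed
neighborhood of the core.

Replacing $\eta_j$ by $\tilde g$ produces an error
$O(f_Lr^{-1-\nu})\en[v]=O(r^{\sigma-\nu})f_L'\en[v]$. This is absorbed for $r>R$,
where $R$ is independent of $L$ and $t_1$. For $r<R$ the multiplier and its
derivatives are $O(L^{-1})$. Integrating over $\RR\times X_j$ and using
Lemma~\ref{lem:source}, we find
\begin{equation}\label{M1}
\cM\leq\frac{C_1}L\iint_{r<R}\en[v]+C_2,
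\end{equation}
with $C_1$ independent of $L$ and $t_1$.

Apply Lemma~\ref{lem:soft} to $v_L=(1-\zeta(r/L))v$. Since $f_L'\sim L^{-1}$ for
$r<3L$, we have $\norm{\pa v_L}^2\lesssim L\cM$. Since $v$ has bounded time
frequencies, $\pa_t\pa v$ is controlled by $\pa v$ in $L^2(\RR\times\{r<3L\})$.
Spatial ellipticity then gives
$\iint_{r<2L}|\pa^2v|^2\lesssim L\cM+\norm{\Box_{\tilde g}v}^2$. By
\eqref{gtilde},
$$
\norm{\Box_{g_j}v_L}^2\lesssim\big(L^{-2}+t_1^{-2\nu}\big)L\cM
+\norm{\Box_{\tilde g}v}^2.
$$
Thus \eqref{M1} and Lemma~\ref{lem:source} yield
$$
\cM\leq C_3\big(\theta+C_\theta(L^{-2}+t_1^{-2\nu})\big)\cM+C_4,
$$
where $C_3$ is independent of $\theta$, $L$ and $t_1$, and no constant depends on
$T$. Choose $\theta$ small, and then $L$ and $t_1$ large. We obtain
$\cM\lesssim1$, which proves Theorem~\ref{thm:morawetz}.\qed

\section{Decay and scattering}\label{sec:decay}

To prove Theorem~\ref{thm:decay} we need a quantitative form of
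Lemma~\ref{lem:soft}. We quote the following estimate of Burq \cite{Burq1,Burq2}
and, for manifolds, of Cardoso--Vodev \cite{CV}. For each compactly supported
cutoff $\chi$ on $X_j$ there are $\lambda_0$ and $C$ such that
\begin{equation}\label{CV}
\norm{\chi(\Delta_j-\omega^2\pm i\varepsilon)^{-1}\chi}_{L^2\to L^2}
\leq e^{C\omega},\qquad\omega\geq\lambda_0,\quad0<\varepsilon\leq1.
\end{equation}

\begin{lemma}\label{lem:hard}
Fix $R$. For $\lambda\geq1$, $|\omega|\leq\lambda$, $0<\theta\leq1$ and $v$ in the
domain of $\Delta_j$,
$$
\norm v_{H^1(r_j<R)}^2\lesssim e^{C\lambda}\theta\norm{\nabla v}_{L^2}^2
+\theta^{-2}\norm{(\Delta_j-\omega^2)v}_{L^2}^2.
$$
\end{lemma}

\begin{proof}
Let $\Pi_I$ be the spectral projection of $\Delta_j^{1/2}$ for an interval
$I\subset[0,\lambda+1]$. We claim that
\begin{equation}\label{projector}
\norm{\Pi_Iv}_{H^1(r_j<R)}^2\lesssim e^{C\lambda}|I|\norm{\nabla v}_{L^2}^2.
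\end{equation}
For $I\subset[\lambda_0,\infty)$ this follows from \eqref{CV}, Stone's formula and
local elliptic regularity.

For $I\subset[0,\lambda_0]$, apply Theorem~\ref{thm:morawetz} to the product
spacetime with the single body $(X_j,h_j)$ at rest, and to the solution
$u=\exp(it\Delta_j^{1/2})\Pi_Iv$. Take $\psi=1$ on $[-\lambda_0,\lambda_0]$. On
$\{r_j<R\}$, the cutoffs in that theorem change $u$ by a term that decays rapidly
as $t\to\infty$. Using invariance under time translation, we get
$\int_\RR\norm u_{H^1(r_j<R)}^2\,dt\lesssim\norm{\nabla v}_{L^2}^2$. The Fourier
transform of $u$ in $t$ is supported in $I$. So Plancherel's theorem and the
Cauchy--Schwarz inequality give \eqref{projector}.

Now take $I=\{\omega'\geq0:|\omega'-|\omega||\leq\theta\}$. By the spectral theorem,
$$
\norm{\nabla(1-\Pi_I)v}_{L^2}\lesssim\theta^{-1}
\norm{(\Delta_j-\omega^2)v}_{L^2}.
$$
Together with Hardy's inequality and \eqref{projector}, this proves the lemma.
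\end{proof}

We return to $M$ and to the notation of Section~\ref{sec:field}. Let $u$ solve
\eqref{wave}, with $E_m(t_0)=1$ for some $m\geq1$. By Theorem~\ref{thm:bounded},
$E_m(t)\lesssim1$. Put $\cK(t)=\int_{\rho<R}\en[u]$.

\begin{prop}\label{prop:core}
For every fixed $R$, we have $T^{-1}\int_T^{2T}\cK\,dt\lesssim(\log T)^{-2m}$ for
large $T$.
\end{prop}

\begin{proof}
Near the $j$th body let
$$
v=\zeta(2t/T)\big(1-\zeta(t/2T)\big)\big(1-\zeta(T^{-\nu/2}r_j)\big)u.
$$
On the support of $v$ we have $r_j=\rho$, and $g-g_j=O(T^{-\nu})$ with
derivatives. The bounds on $E_1$ and $E_m$ and Hardy's inequality give, with norms
in $L^2(\RR\times X_j)$,
$$
\norm{\pa v}^2\lesssim T,\qquad\norm{\Box_{g_j}v}^2\lesssim T^{1-\nu},\qquad
\iint_{r_j<R}\en[T_j^mv]\lesssim T.
$$
Take the Fourier transform in $\tau$. Use Lemma~\ref{lem:hard} for
$|\omega|\leq\lambda$, and the last of these bounds for $|\omega|>\lambda$. Then
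$$
T^{-1}\iint_{r_j<R}\en[v]\lesssim
e^{C'\lambda}\big(\theta+\theta^{-2}T^{-\nu}\big)+\lambda^{-2m}.
$$
Choose $\theta=T^{-\nu/3}$ and $\lambda=(\nu/6C')\log T$.
\end{proof}

We now pass from time averages near the cores to decay throughout the interior of
the light cone. Suppose that the data are supported in a fixed compact set. By
\eqref{flat}, the speed of propagation in $\{r\geq t\}$ is at most
$1+O(t^{-\nu})$. So $u$ is supported in $\{s\leq1+Ct^{-\nu}\}$, and we may use the
second multiplier. Let $\cE$ be its flux, and set
$$
\cQ=\int_{s>s_1}\big(\tfrac12|\pa u|^2+su_tu_r\big),\qquad
\cP=\frac1t\int_{\rho>R}uu_t,\qquad\cN=\frac1{t^2}\int_{\rho>R}u^2.
$$
The support condition and direct differentiation give
\begin{equation}\label{QN}
\cQ\geq-Ct^{-\nu},\qquad t\cN'=2\cP-2\cN+O(t^{-1}).
\end{equation}
The last error is due to the motion of the spheres $\rho=R$.

For this multiplier $H\geq\beta_\ell$ on $\{\rho\geq2R_0\}$. We combine
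\eqref{dilation}, \eqref{inner} and \eqref{metric} with \eqref{hardy} for $W=1$.
The errors $O(\alpha+\ep+R^{-\nu})\cI$ are absorbed if $\alpha$ and $\ep$ are small
and $R$ is large. In $\{\rho<R\}$ we simply use $B_g=O(t^{-1})\en[u]$. Then
\eqref{identity} gives
\begin{equation}\label{Eprime}
t\cE'\leq-c(\cI+\cN)-\cQ+C\cK+Ct^{-\delta}.
\end{equation}
With $f(s)=s$, Lemma~\ref{lem:flux} reads
\begin{equation}\label{Ebounds}
\cE=\cQ+p\cP+O(\cI+\cN+t^{-\nu}),\qquad
\cE\geq c\,\cI+\tfrac p4\cN-Ct^{-\nu}.
\end{equation}

The term $\cP$ is not controlled by the right hand side of \eqref{Eprime}, but it
can be cancelled. Let $\cG=\cE-\frac12\mu p\cN$, with $0<\mu<\delta$ small. By
\eqref{QN}, \eqref{Eprime} and \eqref{Ebounds},
$$
t\cG'+\mu\cG\leq-(c-C\mu)(\cI+\cN)-(1-\mu)\cQ+C\cK+Ct^{-\delta}
\leq C\cK+C't^{-\delta}.
$$
Multiply by $t^{\mu-1}$, integrate from a fixed large time, and apply
Proposition~\ref{prop:core} on dyadic intervals. This gives
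$$
\cG(t)\leq Ct^{-\mu}\Big(1+\sum_{2\leq2^k\leq t}2^{k\mu}k^{-2m}\Big)
\lesssim(\log t)^{-2m}.
$$
By \eqref{Ebounds}, $c\,\cI\leq\cG+Ct^{-\nu}$. Since $s_1$ is arbitrarily close to
$1$, this proves \eqref{decay}. The statement for finite energy solutions follows
by density, because $\cI(t)\lesssim E(t_0)$ uniformly in $t$. This completes the
proof of Theorem~\ref{thm:decay}.\qed

\medskip

We turn to Theorem~\ref{thm:scattering}. Choose $s_0$ so that
$\supp\xi_0\subset(-s_0,s_0)$. Since $\pa g_\infty=O(t^{-1-\nu})$, the usual
$\pa_t$-energy estimate shows that the energies of a solution for $g_\infty$ at any
two large times are comparable. Also, $g_\infty$ is a many-body spacetime of product
type, with the one trivial body $X_1=\RR^n$ at rest. So \eqref{main} and
Theorem~\ref{thm:decay} apply to it. In particular the energy of such a solution in
the tubes tends to zero, and uniqueness of $u_+$ follows.

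Let $\xi$ be the cutoff from the proof of Lemma~\ref{lem:hardy}, and put
$v=(1-\xi(s))u$. The energy of $u-v$ tends to zero by Theorem~\ref{thm:decay}. The
function $F=\Box_{g_\infty}v$ is supported in $\{s_0\leq s\leq s_1\}$, and
$\iint tF^2<\infty$ by \eqref{away}. Let $v_T$ solve $\Box_{g_\infty}v_T=0$, with the
same Cauchy data as $v$ at time $T$. Apply \eqref{main} for $g_\infty$ to $v-v_T$,
and absorb the source by the Cauchy--Schwarz inequality. We get
$$
\sup_{t\geq T}\int|\pa(v-v_T)|^2\lesssim\iint_{t\geq T}tF^2\to0,
\qquad T\to\infty.
$$
Since energies at different times are comparable, $v_T$ is a Cauchy family in the
energy space. Its limit is the required $u_+$.

Suppose finally that $g-\eta=O(\rho^{-1-\nu})$. If $u_+$ has smooth compactly
supported data, then \eqref{bounded} with $m=1$ gives $\Box_\eta u_+\in L^1_tL^2$. So
$u_+$ is asymptotic in energy to a free wave. By density and the uniform energy
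bounds, this holds for every finite energy $u_+$. Theorem~\ref{thm:scattering}
follows.\qed

\begin{proof}[Proof of Corollary~\ref{cor:obstacles}]
The paths have Puiseux expansions at $t=\infty$. So the first line of \eqref{paths}
holds for some $\nu>0$. Each difference $x_i-x_j$ either satisfies the second line,
or equals a constant plus a symbol of order $-\nu$. We regard obstacles related in
the latter way as a single body. Their limiting relative positions are disjoint, and
the complement of their union is connected.

For large $t$, we move these obstacles to their limiting relative positions by a
diffeomorphism that is supported in the core and differs from the identity by a
symbol of order $-\nu$ in $t$. The resulting metric equals $\eta$ outside the cores
and satisfies \eqref{killing}. Its limit is
$$
-dt^2+|dy+v_jdt|^2=-\big(\kappa_jdt-\kappa_j^{-1}v_j\cdot dy\big)^2
+|dy|^2+\kappa_j^{-2}(v_j\cdot dy)^2,
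$$
with $\kappa_j=(1-|v_j|^2)^{1/2}$. This has the form \eqref{product}, so
Theorems~\ref{thm:bounded}, \ref{thm:decay} and~\ref{thm:scattering} apply.
\end{proof}

We close with two comments. The logarithm in \eqref{decay} comes only from
\eqref{CV}. If every body satisfies a polynomial resolvent bound instead, one may
take $\lambda$ to be a small power of $T$ in Proposition~\ref{prop:core}, and the
same proof gives decay by a power of $t$. Secondly, we have not proved
Theorem~\ref{thm:morawetz} for a body that shares its velocity with another.
Separating two such bodies requires a cutoff at distance $t^\beta$ with $\beta<1$,
and the resulting error is not controlled by \eqref{main}.

\end{document}
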